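\documentclass[12pt]{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[hmargin=1in, vmargin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}
\title[A short proof of the sharp Ingham theorem]{A short proof of Ingham's Tauberian theorem with the optimal constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{40E05, 11M45, 44A10}
\keywords{Ingham Tauberian theorem; Tauberian constants; Laplace transform; pseudofunctions; Bohr's inequality}

\begin{abstract}
Let $\rho$ be a bounded function on $[0,\infty)$ whose Laplace transform $G$ is regular on the segment $(-i\lambda,i\lambda)$. Debruyne and Vindas proved that
$$
\limsup_{x\to\infty}\left|\int_{0}^{x}\rho(u)\,\mathrm{d}u-G(0)\right|\leq\frac{\pi}{2\lambda}\limsup_{x\to\infty}|\rho(x)|,
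$$
that $\pi/2$ is optimal, and that regularity can be relaxed to a pseudofunction boundary condition. We give a short self-contained proof of their theorem. It consists of a convolution identity and the evaluation of one $L^{1}$-norm, which reduces to Dirichlet's integral. The method also gives the vector-valued and one-sided versions.
\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with the sharp form of the following Tauberian theorem.

\begin{theorem}\label{th ingham}
There is an absolute constant $\mathfrak{C}$ with the following property. If $\rho\in L^{\infty}[0,\infty)$ and
\[
G(s)=\mathcal{L}\{\rho;s\}=\int_{0}^{\infty}\rho(x)e^{-sx}\,\mathrm{d}x
\]
extends analytically across the segment $(-i\lambda,i\lambda)$, where $\lambda>0$, then, with $b=G(0)$,
\begin{equation}\label{eq main}
\limsup_{x\to\infty}\left|\int_{0}^{x}\rho(u)\,\mathrm{d}u-b\right|\leq\frac{\mathfrak{C}}{\lambda}\limsup_{x\to\infty}|\rho(x)|.
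\end{equation}
\end{theorem}

Ingham \cite{ingham} obtained $\mathfrak{C}=6$, and Newman's contour method, as developed by Korevaar \cite{korevaar} and Zagier \cite{zagier}, gives $\mathfrak{C}=2$. The best constant was found by Debruyne and Vindas \cite{DVoptimal}. They worked under the weaker boundary hypothesis from \cite{DVcomplex}, whose definition is recalled in Section \ref{section preliminaries}.

\begin{theorem}[Debruyne and Vindas]\label{th main}
Let $\rho\in L^{\infty}[0,\infty)$, $\lambda>0$, and $b\in\mathbb{C}$. If
\begin{equation}\label{eq F}
F(s)=\frac{\mathcal{L}\{\rho;s\}-b}{s}
\end{equation}
has local pseudofunction boundary behavior on $(-i\lambda,i\lambda)$, then \eqref{eq main} is valid with $\mathfrak{C}=\pi/2$. No smaller constant is admissible, even in Theorem \ref{th ingham}.
\end{theorem}

The proof in \cite{DVoptimal} is by contradiction. It compares the primitive of $\rho$ with a triangular wave, one interval at a time, by means of several lemmas on zig-zag functions and an induction with a number of cases. We give a direct proof in Section \ref{section proof}. Writing $T(x)=\int_{0}^{x}\rho(u)\,\mathrm{d}u$, we show that, for $0<\mu<\lambda$,
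\begin{equation}\label{eq identity}
T-T\ast\psi=k_{\mu}\ast(\rho-\rho\ast\psi),
\end{equation}
where $\psi$ is a smooth frequency cut-off and $k_{\mu}$ is an explicit function of $L^{1}$-norm $\pi/(2\mu)$. The boundary hypothesis gives $T\ast\psi\to b$ and $\rho\ast\psi\to0$, and the inequality follows. Beyond basic Fourier analysis, we use only the value of $\int_{0}^{\infty}x^{-1}\sin x\,\mathrm{d}x$.

The ingredients have a long history. Splitting off the low frequencies by a convolution is Ingham's own device; see also Chill and Seifert \cite{chill-seifert}. The constant $\pi/2$ is that of Bohr's inequality \cite{bohr}, which says that $\|f\|_{\infty}\leq\pi\|f'\|_{\infty}/(2\lambda)$ for trigonometric sums $f$ without frequencies in $(-\lambda,\lambda)$. The idea of proving Bohr's inequality with a kernel of minimal $L^{1}$-norm goes back to Sz.-Nagy and Strausz \cite{nagy-strausz}. The kernel is the error in the best $L^{1}$-approximation of the Heaviside function by functions of exponential type, and both its norm and its connection with the cotangent are known; see Vaaler \cite{vaaler}. The closest recent work is that of Chirre and Helfgott \cite{chirre-helfgott}. They use this approximation, among others, to obtain sharp bounds with the same constant for partial sums of Dirichlet series having bounded coefficients and meromorphic continuation.

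What we add is the observation that \eqref{eq identity} brings this kernel to bear on Theorem \ref{th main} in its full generality, together with a verification of the norm in a few lines from a difference equation. None of the results just mentioned is assumed. Moreover, the boundary distribution is only ever tested against smooth functions, so that we need no preliminary boundedness theorem for $T$, no density or compactness argument, and no contour integration.

Section \ref{section one-sided}, which is not needed for Theorem \ref{th main}, shows that a change of kernel in \eqref{eq identity} yields the one-sided theorem of \cite{DVoptimal} as well.

\begin{theorem}[Debruyne and Vindas]\label{th one-sided}
Let $\rho\in L^{1}_{loc}[0,\infty)$ be real-valued, with Laplace transform convergent for $\Re e\,s>0$. If, for some $b$, the function \eqref{eq F} has local pseudofunction boundary behavior on $(-i\lambda,i\lambda)$, then
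\[
\limsup_{x\to\infty}\left|\int_{0}^{x}\rho(u)\,\mathrm{d}u-b\right|\leq\frac{\pi}{\lambda}\max\left\{-\liminf_{x\to\infty}\rho(x),0\right\},
\]
and $\pi$ cannot be replaced by a smaller number.
\end{theorem}

In \cite{DVoptimal} this is derived from Theorem \ref{th main} and the sharp Wiener-Ikehara theorem of Graham and Vaaler \cite{graham-vaaler}. Our proof uses neither.

\section{Preliminaries}\label{section preliminaries}

Functions on $[0,\infty)$ are extended by zero to $\mathbb{R}$, and $H$ is the indicator function of $[0,\infty)$. Upper and lower limits of $\rho$ may be taken in the essential sense. We write $\hat{\psi}(t)=\int_{-\infty}^{\infty}e^{-itx}\psi(x)\,\mathrm{d}x$.

Let $U\subset\mathbb{R}$ be open. A distribution $g\in\mathcal{D}'(U)$ is a \emph{local pseudofunction} if, near each point of $U$, it agrees with the Fourier transform of a bounded function $f$ that tends to $0$ at $\pm\infty$. For such a $g$,
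\begin{equation}\label{eq RL}
\lim_{|x|\to\infty}\langle g(t),\hat{\psi}(t)e^{ixt}\rangle=0\qquad\text{whenever }\psi\in\mathcal{S}(\mathbb{R})\text{ and }\hat{\psi}\in\mathcal{D}(U).
\end{equation}
Indeed, after a partition of unity we may suppose that $g=\hat{f}$ near $\operatorname{supp}\hat{\psi}$, and then the bracket equals $2\pi(f\ast\psi)(x)$. An analytic function $F$ on $\Re e\,s>0$ has \emph{local pseudofunction boundary behavior} on $iU$ if $F(\sigma+it)$ converges in $\mathcal{D}'(U)$, as $\sigma\to0^{+}$, to a local pseudofunction $g(t)$. By the Riemann-Lebesgue lemma, this is the case when $F$ extends analytically across $iU$. Thus Theorem \ref{th main} contains Theorem \ref{th ingham}.

We use the standard translation of this condition into convolutions (cf. \cite[Sect.~2]{DVoptimal}). Let $\psi$ be as in \eqref{eq RL}. If $\mathcal{L}\{\tau;s\}$ converges absolutely for $\Re e\,s>0$, Fubini's theorem gives
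\begin{equation}\label{eq parseval}
\int_{0}^{\infty}\tau(u)e^{-\sigma u}\psi(x-u)\,\mathrm{d}u=\frac{1}{2\pi}\int_{-\infty}^{\infty}\mathcal{L}\{\tau;\sigma+it\}\hat{\psi}(t)e^{ixt}\,\mathrm{d}t,\qquad\sigma>0.
\end{equation}
Suppose that $\tau(u)=O(1+u)$ and that $\mathcal{L}\{\tau;s\}$ has local pseudofunction boundary behavior on $iU$. Letting $\sigma\to0^{+}$ and using \eqref{eq RL}, we obtain
\begin{equation}\label{eq convolution}
\lim_{x\to\infty}(\tau\ast\psi)(x)=0.
\end{equation}

\section{Proof of Theorem \ref{th main}}\label{section proof}

\subsection{A reduction}\label{subsection reduction}
Put $T=H\ast\rho$, so that $T(x)=\int_{0}^{x}\rho(u)\,\mathrm{d}u=O(x)$. Fix $0<\mu<\lambda$ and choose $\psi\in\mathcal{S}(\mathbb{R})$ such that $\hat{\psi}\in\mathcal{D}(-\lambda,\lambda)$ and $\hat{\psi}=1$ on $[-\mu,\mu]$. The function \eqref{eq F} is the Laplace transform of $\tau=T-bH$. We apply \eqref{eq convolution} to $\psi$ and to $\psi'$, whose integrals are $1$ and $0$. Since $T\ast\psi'=\rho\ast\psi$, the result is
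\begin{equation}\label{eq low}
\lim_{x\to\infty}(T\ast\psi)(x)=b\qquad\text{and}\qquad\lim_{x\to\infty}(\rho\ast\psi)(x)=0.
\end{equation}
The boundary hypothesis will not be used again in this section.

\subsection{An extremal example}
The constant is attained by a square wave, as in \cite{DVoptimal}. For $\rho(x)=\operatorname{sgn}\sin\lambda x$, summation of a geometric series gives
\[
G(s)=\frac{1}{s}\tanh\frac{\pi s}{2\lambda}.
\]
This is analytic in the disc $|s|<\lambda$, and $b=G(0)=\pi/(2\lambda)$. The primitive $T$ oscillates between $0$ and $\pi/\lambda$, so the left side of \eqref{eq main} equals $\pi/(2\lambda)$. Hence $\mathfrak{C}\geq\pi/2$ in Theorems \ref{th ingham} and \ref{th main}.

\subsection{The kernel}
Define
\begin{equation}\label{eq E}
E(x)=\frac{1}{2}+\frac{1}{2}\int_{0}^{1}\sin(xt)\cot\frac{\pi t}{2}\,\mathrm{d}t\qquad\text{and}\qquad k=H-E.
\end{equation}

\begin{lemma}\label{lemma kernel}
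We have $\int_{-\infty}^{\infty}|k(x)|\,\mathrm{d}x=\pi/2$.
\end{lemma}

\begin{proof}
Since $k(-x)=-k(x)$ for $x\neq0$, we need only consider $x>0$. The function $\cot(\pi t/2)-2/(\pi t)$ is bounded on $(0,1]$, so the Riemann-Lebesgue lemma gives
\[
k(x)=\frac{1}{2}-\frac{1}{\pi}\int_{0}^{x}\frac{\sin u}{u}\,\mathrm{d}u+o(1)=o(1),\qquad x\to\infty.
\]
Next, $\big(\sin((x+\pi)t)-\sin(xt)\big)\cot(\pi t/2)=\cos(xt)+\cos((x+\pi)t)$, by the sum-to-product formulas. Integrating over $0<t<1$, we find
\begin{equation}\label{eq difference}
k(x)-k(x+\pi)=\frac{1}{2}\left(\frac{\sin x}{x}+\frac{\sin(x+\pi)}{x+\pi}\right)=\frac{\pi\sin x}{2x(x+\pi)}.
\end{equation}
Therefore, by telescoping,
\[
k(x)=\frac{\pi\sin x}{2}\sum_{n=0}^{\infty}\frac{(-1)^{n}}{(x+n\pi)(x+(n+1)\pi)}.
\]
The series alternates and its terms decrease in modulus, so $k(x)$ has the sign of $\sin x$. Using \eqref{eq difference} once more,
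\[
\int_{0}^{\infty}|k(x)|\,\mathrm{d}x=\sum_{n=0}^{\infty}\int_{2n\pi}^{(2n+1)\pi}\big(k(x)-k(x+\pi)\big)\,\mathrm{d}x=\frac{1}{2}\sum_{n=0}^{\infty}\int_{2n\pi}^{(2n+2)\pi}\frac{\sin x}{x}\,\mathrm{d}x=\frac{\pi}{4}.\qedhere
\]
\end{proof}

\subsection{The inequality}\label{subsection inequality}
Set $k_{\mu}(x)=k(\mu x)=H(x)-E(\mu x)$, so that $\|k_{\mu}\|_{1}=\pi/(2\mu)$. Convolution with $\psi$ fixes $e^{itx}$ for $|t|\leq\mu$. By \eqref{eq E} it therefore fixes $E(\mu x)$; here Fubini's theorem applies because the integrand in \eqref{eq E} is at most $|x|$ in modulus. Consequently,
\[
H-H\ast\psi=k_{\mu}-k_{\mu}\ast\psi.
\]
We convolve both sides with $\rho$. All the double integrals converge absolutely, since $|\rho|\ast|k_{\mu}|$ is bounded and $(|\rho|\ast H)(x)=O(x)$. This gives the identity \eqref{eq identity}, that is,
\[
T-T\ast\psi=k_{\mu}\ast r,\qquad\text{where }r=\rho-\rho\ast\psi\in L^{\infty}(\mathbb{R}).
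\]

Let $M>\limsup_{x\to\infty}|\rho(x)|$. By \eqref{eq low}, $|r|\leq M$ almost everywhere on some half-line $[X,\infty)$, and, as $x\to\infty$,
\[
|T(x)-b|=|(k_{\mu}\ast r)(x)|+o(1)\leq M\|k_{\mu}\|_{1}+\|r\|_{\infty}\int_{x-X}^{\infty}|k_{\mu}(y)|\,\mathrm{d}y+o(1)=\frac{\pi M}{2\mu}+o(1).
\]
Letting $\mu$ increase to $\lambda$ and $M$ decrease to $\limsup_{x\to\infty}|\rho(x)|$, we obtain \eqref{eq main} with $\mathfrak{C}=\pi/2$. This proves Theorem \ref{th main}. \qed

\begin{remark}
The right side of \eqref{eq difference} equals $\pi K(x+\pi/2)$, where $K(x)=2\cos x/(\pi^{2}-4x^{2})$ is the test function of \cite{DVoptimal}. On the positive half-line, $k$ is thus a sum of translates of $\pi K$. Forming this sum at the outset takes the place of the interval-by-interval comparison made there.
\end{remark}

\subsection{Vector-valued functions}
Let $\rho$ be bounded and strongly measurable with values in a Banach space, let $b$ belong to that space, and understand the limits in Section \ref{section preliminaries} in norm. Every step above is linear in $(\rho,b)$ until the final estimate, which is the triangle inequality for integrals. The same proof therefore gives Theorem \ref{th main} with norms in place of absolute values. In \cite[Sect.~3.6]{DVoptimal} the vector-valued case is reached through a separate duality argument.

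\section{One-sided Tauberian conditions}\label{section one-sided}

For Theorem \ref{th one-sided} we need kernels of constant sign. They come from Beurling's majorant of $H$ (see \cite{vaaler}), namely
\[
B(x)=\sin^{2}x\left(\frac{1}{\pi x}+\sum_{n=0}^{\infty}\frac{1}{(x-n\pi)^{2}}\right).
\]
The corresponding asymmetric form of Bohr's inequality is due to H\"ormander \cite{hormander}. We recall the classical proof of the properties of $B$ that we use.

\begin{lemma}\label{lemma beurling}
The function $q=B-H$ satisfies $0\leq q(x)\leq x^{-2}\sin^{2}x$ and $\int_{-\infty}^{\infty}q(x)\,\mathrm{d}x=\pi/2$.
\end{lemma}

\begin{proof}
Euler's formula $\sum_{n\in\mathbb{Z}}(x-n\pi)^{-2}\sin^{2}x=1$ gives, for $x>0$,
\[
q(x)=\sin^{2}x\left(\frac{1}{\pi x}-\sum_{n=1}^{\infty}\frac{1}{(x+n\pi)^{2}}\right),\qquad q(-x)=\sin^{2}x\left(\sum_{n=0}^{\infty}\frac{1}{(x+n\pi)^{2}}-\frac{1}{\pi x}\right).
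\]
Both are non-negative, by comparison of the sums with $\int_{0}^{\infty}(x+\pi u)^{-2}\,\mathrm{d}u=1/(\pi x)$. They add up to $x^{-2}\sin^{2}x$, whose integral over $(0,\infty)$ is $\pi/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th one-sided}]
We may assume that $\liminf_{x\to\infty}\rho(x)>-\infty$. Take $M>0$ such that $\rho\geq-M$ on some half-line $[X,\infty)$. Replacing $\rho$ by $0$ on $[0,X]$ and $b$ by $b-T(X)$ changes $F$ by an entire function and leaves $T-b$ unaltered on $[X,\infty)$. So we may suppose that $\rho\geq-M$ everywhere. Its Laplace transform $b+sF(s)$ then converges absolutely for $\Re e\,s>0$.

We first find a substitute for the boundedness of $\rho$. Choose $\phi\in\mathcal{S}(\mathbb{R})$ with $\phi\geq0$, $\phi(0)>0$, and $\hat{\phi}\in\mathcal{D}(-\lambda,\lambda)$, and let $g$ be the boundary distribution of $F$. By \eqref{eq parseval},
\[
\lim_{\sigma\to0^{+}}\int_{0}^{\infty}\rho(u)e^{-\sigma u}\phi(x-u)\,\mathrm{d}u=b\phi(x)+\frac{1}{2\pi}\langle g(t),it\hat{\phi}(t)e^{ixt}\rangle.
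\]
The right side is continuous in $x$, hence bounded by \eqref{eq RL}. Monotone convergence now shows that $(\rho+MH)\ast\phi$ is bounded, and therefore
\begin{equation}\label{eq local}
\sup_{x\in\mathbb{R}}\int_{x}^{x+1}|\rho(u)|\,\mathrm{d}u<\infty.
\end{equation}
In particular $T(x)=O(x)$, so \eqref{eq low} holds with $\mu$ and $\psi$ as in Subsection \ref{subsection reduction}.

The functions $x^{-1}\sin^{2}x$ and $(x-n\pi)^{-2}\sin^{2}x$ are Fourier transforms of integrable functions supported in $[-2,2]$. By dominated convergence, convolution with $\psi$ thus fixes $B(\mu x/2)$ and $1-B(-\mu x/2)$. Subtracting these two functions from $H$ gives, for $x\neq0$, the kernels
\[
\kappa_{1}(x)=-q(\mu x/2)\leq0\qquad\text{and}\qquad\kappa_{2}(x)=q(-\mu x/2)\geq0,
\]
each of $L^{1}$-norm $\pi/\mu$. They are $O((1+x^{2})^{-1})$, so $|\rho|\ast|\kappa_{j}|$ is bounded by \eqref{eq local}. The argument of Subsection \ref{subsection inequality} then gives \eqref{eq identity} with $\kappa_{j}$ in place of $k_{\mu}$. As $\rho\ast\psi$ is bounded, \eqref{eq low} yields
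\[
T(x)-b=(\kappa_{j}\ast\rho)(x)+o(1),\qquad j=1,2.
\]
In particular $b$ is real. Since $\rho\geq-M$, we have $\kappa_{1}\ast\rho\leq\pi M/\mu$ and $\kappa_{2}\ast\rho\geq-\pi M/\mu$. Thus $\limsup_{x\to\infty}|T(x)-b|\leq\pi M/\mu$, and the inequality follows on letting $\mu\to\lambda$ and taking the infimum over $M$.

For the optimality, let $p=2\pi/\lambda$ and $0<\varepsilon<p$. Let $\rho$ be $p$-periodic on $[0,\infty)$, equal to $p/\varepsilon-1$ on $[0,\varepsilon)$ and to $-1$ on $[\varepsilon,p)$. Then $T$ is $p$-periodic there, with range $[0,p-\varepsilon]$ and mean value $b=(p-\varepsilon)/2$. The function
\[
F(s)=\frac{1}{1-e^{-ps}}\int_{0}^{p}(T(x)-b)e^{-sx}\,\mathrm{d}x
\]
is analytic for $|s|<\lambda$, because the integral vanishes at $s=0$. Here $\liminf_{x\to\infty}\rho(x)=-1$ and $\limsup_{x\to\infty}|T(x)-b|=\pi/\lambda-\varepsilon/2$, with $\varepsilon$ as small as we please.
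\end{proof}

\end{document}
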